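\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\let\le\leqslant
\let\ge\geqslant
\let\epsilon\varepsilon
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}[proposition]{Claim}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title[Optimal eigenvalue gaps]{Optimal eigenvalue gaps for the Laplace--Beltrami operator with finite symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group act on a closed manifold of dimension at least two. Morozov and Shelukhin proved that the Laplace eigenspaces of a generic invariant metric are irreducible. We prove a quantitative version with the optimal rate. If \(\omega\) decays faster than every power, then a dense set of smooth invariant metrics has irreducible eigenspaces and consecutive eigenvalues \(\mu<\mu'\) satisfying \(\mu'-\mu\ge c\,\omega(\mu)\). This holds within each invariant conformal class. For every action, density fails for every other non-increasing \(\omega\). For metrics of finite smoothness we obtain polynomial gaps.
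\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Uhlenbeck~\cite{Uhl} showed that on a closed connected manifold \(M\) of dimension \(n\ge2\), the Laplace--Beltrami operator \(\Delta_g\) of a generic metric has no multiple eigenvalues. If \(g\) is required to be invariant under a group \(G\), the most one can ask is that each eigenspace be an irreducible real representation. Whether this holds generically is a question of Guillemin and Yau, see~\cite{Sch} and~\cite[Problem~42]{Yau}. For finite \(G\), Zelditch~\cite{Zel} answered it for free actions under a restriction on the degrees of the representations. Recently Morozov and Shelukhin~\cite[Theorem~1]{MS} answered it affirmatively for all finite group actions. For groups of positive dimension see~\cite{Sch,PR,MG,CJLS,BM,LR}, and for other generic properties of the spectrum see~\cite{FHL}.

These results are qualitative: they do not say how far apart the eigenvalues can be kept. We are not aware of any lower bound on all the gaps for a dense set of metrics, even when \(G\) is trivial. There is a classical obstruction, going back to Arnold~\cite{Arn}. A wave trapped near a stable closed geodesic hardly interacts with its complex conjugate or with its translates under \(G\), and this produces very close eigenvalues.

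In this paper we determine which lower bounds are possible. Let \(0=\mu_0<\mu_1<\ldots\) be the \emph{distinct} eigenvalues of \(\Delta_g\), and let \(\omega\) be a positive function on \([0,\infty)\). We call an invariant metric \textbf{\(\omega\)-separated} if all its eigenspaces are irreducible real \(G\)-representations and there is \(c>0\) such that
\[
\mu_{j+1}-\mu_j\ge c\,\omega(\mu_j)\qquad\text{for all }j.
\]
The function \(\omega\) is \textbf{rapidly decreasing} if \(\omega(\lambda)=O(\lambda^{-N})\) for every \(N\).

\begin{theorem}\label{th:main}
Let a finite group \(G\) act smoothly on a closed connected manifold \(M\) with \(\dim M\ge2\), and let \(\omega\) be non-increasing. The \(\omega\)-separated metrics are dense in the space of smooth \(G\)-invariant metrics if and only if \(\omega\) is rapidly decreasing.
\end{theorem}

For example, after a \(C^\infty\)-small invariant perturbation the gaps near \(\lambda\) are at least \(\lambda^{-\log\log\lambda}\) for all large \(\lambda\).

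\medskip\noindent\emph{Methods of proof.} The argument of~\cite{MS} passes from local to global information by unique continuation. At the eigenvalue \(\lambda\), quantitative unique continuation costs a factor \(e^{-C\sqrt\lambda}\), see~\cite{DF}. Our main task is to replace it, for perturbed eigenfunctions, by an argument with polynomial cost. We do not use the results of~\cite{MS}.

Several ingredients come from elsewhere. Section~\ref{sec:minami} adapts Minami's estimate~\cite{Min}, following the proof of Combes, Germinet and Klein~\cite{CGK} and its higher rank version in~\cite{HK}. Dietlein and Elgart~\cite{DE} used sublevel sets of discriminants to study level spacing near the bottom of the spectrum of random Schr\"odinger operators. Lemma~\ref{lem:osc} is a variant of Henry's method of rapidly oscillating solutions~\cite{Hen}. The use of analytic paths of metrics follows~\cite{BU,MG}. Section~\ref{sec:short} is motivated by Deschamps' description of a Gaussian beam as the field of a complex source point~\cite{Des}.

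\subsection{The result in a conformal class}

Conformal perturbations suffice for the positive half of Theorem~\ref{th:main}.

\begin{theorem}\label{th:conf}
Let \(G,M\) be as in Theorem~\ref{th:main} and let \(g_0\) be a smooth invariant metric.
\begin{enumerate}[label=(\roman*)]
\item If \(\omega\) is rapidly decreasing, there are invariant functions \(f\), arbitrarily small in \(C^\infty(M)\), such that \(e^{2f}g_0\) is \(\omega\)-separated.
\item For every integer \(q\ge2\) there are invariant functions \(f\), arbitrarily small in \(C^q(M)\), such that \(e^{2f}g_0\) is \((1+\lambda)^{-N}\)-separated for some \(N\).
\end{enumerate}
\end{theorem}

Metrics with irreducible eigenspaces form a \(G_\delta\) set, so part~(i) contains~\cite[Theorem~1]{MS}. For the gap estimate itself we assert only density. The proof uses compactness and gives no explicit exponent in~(ii).

\subsection{Outline of the proof}

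At each dyadic frequency \(h^{-1}\) we add two small random functions to the conformal factor. The first breaks the spectrum near \(h^{-2}\) into clusters of bounded size at polynomial distance from each other. It vanishes on a connected open set \(\mathcal C\) that meets every geodesic. The second splits all these clusters at once, provided that each one can be split by a polynomial amount by \emph{some} perturbation.

Suppose that a reducible space \(W\) of eigenfunctions cannot be split in this way. Up to superpolynomially small errors, the jets of \(W\) at a point \(x\in\mathcal C\) span a subspace \(F_x\subset W^*\cong W\). Second order perturbation theory shows that \(F_x\) contains no nonzero subrepresentation. We perturb the operator to make \(\dim F_x\) maximal. The equivariant Green function then maps \(F_x\) to \(F_y\), up to an error of bounded rank. On the other hand, self-adjointness forces certain large matrices built from the Green function to be invertible. This shows that \(F_x\) is independent of \(x\), first at distance \(h^{2/5}\) and then globally. Hence it is \(G\)-invariant, and therefore zero. So \(W\) is concentrated at points with nontrivial stabilizer, and we exclude this by scattering it off a few point sources.

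\subsection{Organization of the paper}

Section~\ref{sec:pre} collects the tools. Section~\ref{sec:sep} proves Theorem~\ref{th:conf}, assuming Propositions~\ref{pr:qual} and~\ref{pr:split}. These are established in Sections~\ref{sec:pers} and~\ref{sec:prop} respectively. Appendix~\ref{sec:opt} proves the negative half of Theorem~\ref{th:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and control regions}

We may assume that the action is effective. A point is \textbf{regular} if its stabilizer is trivial. The other points form a finite union of closed submanifolds of positive codimension. Fix a smooth invariant metric \(g_0\) and put
\[
m:=2(n+1)|G|,\qquad p:=9m^2.
\]
Choose \(s_0\) sufficiently large in terms of \(n,p\), and then \(q_0\) sufficiently large in terms of \(s_0\). Write \(\|f\|:=\|(1+\Delta_{g_0})^{s_0/2}f\|_{L^2}\). Let \(\mathcal F(\Lambda)\) be the span of the invariant eigenfunctions of \(\Delta_{g_0}\) with eigenvalue at most \(\Lambda\). It has dimension \(O(\Lambda^{n/2})\). Projecting an invariant function \(f\) to \(\mathcal F(\Lambda)\) does not increase \(\|f\|\), and changes \(f\) by \(O(\Lambda^{-1}\|f\|)\) in the uniform norm.

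\begin{lemma}\label{lem:control}
There are a connected invariant open set \(\mathcal C\), smooth invariant functions \(\chi_1,\chi_2\ge0\) with \(\supp\chi_1\subset\mathcal C\) and \(\supp\chi_2\cap\overline{\mathcal C}=\varnothing\), a constant \(c>0\), and a bounded neighbourhood \(\mathcal U\) of \(g_0\) among invariant \(C^{q_0}\) metrics, with the following property. If \(g\in\mathcal U\), \(\mu\ge1/c\), \(\|u\|_{L^2}=1\) and \(\|(\Delta_g-\mu)u\|_{L^2}\le1\), then
\[
\int\chi_j u^2\ge c,\qquad j=1,2.
\]
\end{lemma}

\begin{proof}
Cover \(M\) by a finite invariant family of strictly convex balls of the same small radius, and let \(\Sigma\) be the union of their boundaries. Since \(n\ge2\), intersecting balls have intersecting boundaries, so \(\Sigma\) is connected. Every geodesic segment of length one meets \(\Sigma\), and none lies in \(\Sigma\). By compactness there is \(\delta>0\) such that each such segment leaves the \(3\delta\)-neighbourhood of \(\Sigma\). Let \(\mathcal C\) be the \(\delta\)-neighbourhood. Take \(\chi_1>0\) on \(\Sigma\), and \(\chi_2>0\) outside the \(2\delta\)-neighbourhood.

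If the estimate failed, we would obtain \(g_\nu\to g_0\) in \(C^{q_0}\), \(\mu_\nu\to\infty\), and functions \(u_\nu\) whose semiclassical measure vanishes over \(\{\chi_j>0\}\). This is a probability measure on the unit cosphere bundle, invariant under the geodesic flow of \(g_0\). Indeed, the usual proof~\cite[Chapter~5]{Zwo} involves only a fixed number of derivatives of the metric. This is impossible, because every geodesic meets \(\{\chi_j>0\}\).
\end{proof}

\subsection{Sublevel sets}

\begin{lemma}\label{lem:sub}
Let \(N\in\mathbb N\) and let \(\eta>0\) be small in terms of \(N\). Let \(\Phi\) be holomorphic on the unit ball of \(\mathbb C^D\), real at real points, with \(|\Phi|\le1\). Suppose that \(|\Phi(v_0)|\ge\eta^N\) for some real \(v_0\) with \(|v_0|\le\eta\). If \(v\) is uniformly distributed in the real ball of radius \(\varrho\le\eta^{N+1}\) about \(0\), then
\[
\mathbb P(|\Phi(v)|\le t)\le C_N D\,(\varrho\eta)^{-1}t^{1/N},\qquad t>0.
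\]
\end{lemma}

\begin{proof}
Expand \(\Phi\) along a unit vector \(e\) parallel to \(v_0\). The terms of degree greater than \(N\) contribute at most \(2\eta^{N+1}\) at \(v_0\). Hence \(|\partial_e^d\Phi|\ge c_N\eta^N\) at \(0\) for some \(d\le N\). By the Cauchy estimates this holds, with a smaller \(c_N\), on the ball of radius \(\varrho\). We may assume \(t<c_N\eta^N\), and then the case \(d=0\) is trivial. If \(d\ge1\), Lagrange interpolation shows that \(\{|\Phi|\le t\}\) meets each chord parallel to \(e\) in length at most \(C_N(t\eta^{-N})^{1/d}\le C_N\eta^{-1}t^{1/N}\). Now integrate over the chords.
\end{proof}

\subsection{Moderate and negligible quantities}\label{sec:mod}

Fix a non-principal ultrafilter on \(\mathbb N\). In Sections~\ref{sec:pers} and~\ref{sec:prop}, numbers, points, sets and functions are sequences with a suppressed index \(\nu\). A relation holds if it holds for a set of indices in the ultrafilter, and limits are taken along the ultrafilter. Exponents, orders of derivatives and sizes of matrices do not depend on \(\nu\) unless we say so.

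Let \(\epsilon\to0\) be a positive sequence. A number \(a\) is \textbf{\(\epsilon\)-moderate} if \(|a|\le\epsilon^{-N}\) for some \(N\), and \textbf{\(\epsilon\)-negligible} if \(|a|\le\epsilon^N\) for every \(N\). For a function we require this of each \(C^j\) norm. Moderate real numbers modulo negligible ones form an ordered field \(\mathbb K_\epsilon\), introduced by Robinson~\cite{LiR}. The rank of a moderate matrix over \(\mathbb K_\epsilon\) is the number of its non-negligible singular values. Subspaces of \(\mathbb K_\epsilon^d\) are represented by sequences of real subspaces of the same dimension. The same applies to complex matrices. We use two facts repeatedly.

\emph{Interpolation.} A moderate function on a ball of non-negligible radius is negligible as soon as its \(L^2\) norm is. In particular, relations between moderate functions that hold up to negligible errors can be differentiated.

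\emph{Uniformity.} A quantity that is moderate, or negligible, at every point of a set is so uniformly, as one sees by choosing a nearly worst point. Also, if \(X^1\subset X^2\subset\ldots\subset X\) and every point of \(X\) belongs to some \(X^j\), then \(X=X^j\) for some \(j\). Otherwise we could choose, at each index \(\nu\), a point outside \(X^j\) with \(j\le\nu\) as large as possible.

\section{Separating the eigenvalues}\label{sec:sep}

\subsection{Clusters of bounded size}\label{sec:minami}

\begin{definition}
An \textbf{\((h,A)\)-cluster} is a group of at most \(m\) consecutive eigenvalues in \([h^{-2}/4,16h^{-2}]\), counted with multiplicity, whose successive differences are less than \(h^A\) and whose distance from all other eigenvalues is at least \(h^A\).
\end{definition}

\begin{proposition}\label{pr:minami}
For every \(q\) there is \(A\ge1\) such that for all small \(h\) there is a random smooth invariant function \(f_h'\) with the following properties. It vanishes on \(\mathcal C\), and \(\|f_h'\|_{C^q}\le h\). For every \(g\in\mathcal U\) and \(\theta\in[1/2,1]\), with probability at least \(1-h\), each eigenvalue of \(e^{2\theta f_h'}g\) in \([h^{-2}/2,8h^{-2}]\) belongs to an \((h,A)\)-cluster.
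\end{proposition}

\begin{proof}
\textbf{Step 1: a matrix model.} Let \(S\) be the span of the eigenfunctions of \(\Delta_g\) with eigenvalue at most \(100h^{-2}\). Then \(\dim S=O(h^{-n})\), and its unit vectors have polynomially bounded \(C^2\) norms. Take an \(h^{C_0}\)-net \(x_1,\ldots,x_D\) in \(\supp\chi_2\), where \(C_0\) is large and \(D=O(h^{-nC_0})\). Let \(\beta_j\) be the \(G\)-average of a bump function of radius \(\delta\) at \(x_j\) with \(g_0\)-integral one. Put
\[
f_h':=\eta\sum_j t_j\beta_j,
\]
with the \(t_j\) independent and uniform in \([0,1]\). The numbers \(\delta,\eta\) will be high powers of \(h\), and the constants \(C\) below do not depend on them. The factor \(\theta\) can be absorbed in \(\eta\), so we omit it.

Write \([\phi]_j:=\frac{dv_g}{dv_{g_0}}(x_j)\,|G|^{-1}\sum_{\sigma\in G}\phi(\sigma x_j)\), and consider on \(S\) the forms
\[
Q_t(u):=\int|\nabla u|^2+(n-2)\eta\sum_jt_j[|\nabla u|^2]_j,\qquad
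Q_t'(u):=\int u^2+n\eta\sum_jt_j[u^2]_j.
\]
Let \(\tilde\lambda_i(t)\) be the eigenvalues of \(Q_t\) relative to \(Q_t'\). The eigenvalues \(\lambda_i\le50h^{-2}\) of \(e^{2f_h'}g\) satisfy
\begin{equation}\label{eq:model}
|\lambda_i-\tilde\lambda_i|\le h^{-C}(\eta\delta+\eta^2\delta^{-2n}).
\end{equation}
To see this, let \(f=f_h'\) and \(\mu\le60h^{-2}\), and decompose the form \(\int(e^{(n-2)f}|\nabla u|^2-\mu e^{nf}u^2)\) along \(S\oplus S^\perp\). On \(S^\perp\) it is at least \(\frac13\int|\nabla u|^2\). The cross terms can therefore be absorbed at the cost of \(O(h^{-2}\|f\|_\infty^2)\|u\|_{L^2}^2\) on \(S\). On \(S\), linearize the exponentials and replace the bumps by point masses. The min-max principle gives~\eqref{eq:model}.

\textbf{Step 2: counting eigenvalues.} Let \(I\subset[h^{-2}/8,32h^{-2}]\) be an interval, and let \(n_I(t)\) count the \(\tilde\lambda_i(t)\) in \(I\). Choose weights \(c_j\in[0,1]\) so that \(\sum c_j[\phi]_j\) is a Riemann sum for \(\int\chi_2\phi\). A normalized eigenvector \(u\) of the model with eigenvalue \(\mu\in I\) has \(\|(\Delta_g-\mu)u\|_{L^2}\le\eta h^{-C}\). So the derivative of the eigenvalue in the direction \((c_j)\) is
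\[
\eta\int\chi_2\bigl((n-2)|\nabla u|^2-n\mu u^2\bigr)+O(\eta)=-2\eta\mu\int\chi_2u^2+O(\eta).
\]
By Lemma~\ref{lem:control} this is at most \(-\eta\). Consequently, almost everywhere,
\[
\eta\,n_I\le\sum_jZ_j,\qquad\text{where}\quad Z_j:=\sum_i1_I(\tilde\lambda_i)\,|\partial_{t_j}\tilde\lambda_i|.
\]

The coefficient of \(t_j\) in \(Q_t-\mu Q_t'\) has rank at most \(m/2\). With the other variables fixed, \(\det(Q_t-\mu Q_t')\) is thus a polynomial in \(t_j\) of degree at most \(m/2\), nonzero for all but finitely many \(\mu\). Each remaining level \(\mu\) is attained at most \(m/2\) times, counted with multiplicity. The area formula gives \(\int_0^1Z_j\,dt_j\le m|I|\), and hence \(\mathbb En_I\le Dm|I|/\eta\).

Let \(n_I^{(j)}\) be the count after \(t_j\) is replaced by an independent copy. The rank bound gives \(|n_I-n_I^{(j)}|\le m\). Since \(n_I^{(j)}\) does not depend on \(t_j\),
\[
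\mathbb P(n_I>m)\le\eta^{-1}\sum_j\mathbb E\bigl(Z_jn_I^{(j)}\bigr)\le(Dm|I|/\eta)^2.
\]

\textbf{Step 3: choice of parameters.} Every \(\tilde\lambda_i(t)\) lies within \(\eta h^{-C}\) of \(\tilde\lambda_i(0)\). Given \(0<\kappa<1\), cover these ranges by \(h^{-C}/\kappa\) half-overlapping intervals of length \(2\kappa\eta\). By Step~2, the probability that some interval of length \(\kappa\eta\) in \([h^{-2}/4,16h^{-2}]\) contains more than \(m\) model eigenvalues is at most \(h^{-C}\kappa\). Choose \(\kappa\) so that this equals \(h\). Then choose \(\delta\), and afterwards \(\eta\), so that the error~\eqref{eq:model} is \(o(\kappa\eta)\) and \(\|f_h'\|_{C^q}\le h\). Any \(A\) with \(h^A=o(\kappa\eta)\) works.
\end{proof}

\subsection{Two splitting statements}

The first statement is qualitative and will take care of the low eigenvalues.

\begin{proposition}\label{pr:qual}
For a residual set of smooth invariant \(f\), all eigenspaces of \(e^{2f}g_0\) are irreducible.
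\end{proposition}

Now consider an \((h,A)\)-cluster of \(g\in\mathcal U\), with \(h\) small. For invariant \(f\) with \(\|f\|\le h^{A+3}\), it continues to a group of eigenvalues of \(e^{2f}g\). List them as \(\lambda_1(f),\lambda_2(f),\ldots\), with one entry for each irreducible summand of an eigenspace, and define the \textbf{discriminant}
\[
\mathcal D(f):=\prod_{i<j}(\lambda_i(f)-\lambda_j(f))^2.
\]
It extends holomorphically to complex invariant \(f\) with \(\|f\|\le h^{A+3}\), and \(|\mathcal D|\le1\) there. Indeed, the Neumann series for the resolvent converges on a contour at distance \(h^A/2\) from the convex hull of the cluster. The power sums of the numbers \(\lambda_i(f)-\lambda_1(0)\) are linear combinations of traces of Riesz integrals on the isotypic components. They are therefore holomorphic and \(O(h^A)\). Finally, \(\mathcal D\) is either identically one or a polynomial in them without constant term.

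\begin{proposition}\label{pr:split}
Given \(A\ge1\) and positive numbers \(b_0,b_1,\ldots\), there is \(N\in\mathbb N\) with the following property. Let \(h\le1/N\), and let \(g=e^{2\phi}g_0\in\mathcal U\) satisfy \(\|\phi\|_{C^j(\mathcal C)}\le b_j\) for \(j\le N\). Then for every \((h,A)\)-cluster of \(g\) there is a real invariant \(f\) with
\[
\|f\|\le h^{A+4},\qquad\mathcal D(f)\ge h^N.
\]
\end{proposition}

It is important that high derivatives of \(g\) are controlled only on \(\mathcal C\), where the functions \(f_h'\) vanish.

\subsection{Proof of Theorem~\ref{th:conf}}

By Proposition~\ref{pr:qual} we may assume from the start that all eigenspaces of \(g_0\) are irreducible. Let \(h\) run over small negative powers of \(2\). We first prove~(i).

\textbf{Step 1: the second perturbation.} Choose integers \(a=a(h)\to\infty\) such that \(\omega\le h^{a^3}\) on \([h^{-2},4h^{-2}]\). Let \(f_h''\) be uniformly distributed in the ball \(\|f\|\le h^{a^2}\) of \(\mathcal F(h^{-a})\). Since \(\|f_h''\|_{C^j}\le C_jh^{a^2-ja}\), the numbers \(b_j:=\sum_h\sup\|f_h''\|_{C^j}\) are finite.

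Fix \(q\ge q_0\). Take \(A\) from Proposition~\ref{pr:minami} and then \(N\) from Proposition~\ref{pr:split}. For small \(h\), projecting the function in Proposition~\ref{pr:split} to \(\mathcal F(h^{-a})\) leaves its discriminant at least \(h^{N+1}\). Apply Lemma~\ref{lem:sub} to \(v\mapsto\mathcal D(h^{A+3}v)\) on this space, with \(\eta=h\). For \(\theta\in[1/2,1]\) we get
\begin{equation}\label{eq:prob}
\mathbb P\bigl(\mathcal D(\theta f_h'')\le h^{a^3}\bigr)\le C_Nh^{-na-a^2-1+a^3/(N+1)}\le h^{n+1},
\end{equation}
once \(h\) is below a threshold depending on \(q\). Lowering the threshold, we ensure that \(\theta f_h''\) moves the relevant eigenvalues by less than \(h^A/4\), and that \(h^{a^3}\le h^A/2\).

\textbf{Step 2: summing over frequencies.} Choose \(q(h)\ge q_0\) tending to infinity so slowly that Step~1 and Proposition~\ref{pr:minami} apply with \(q=q(h)\). Take all the resulting \(f_h',f_h''\) independent, and put
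\[
f:=\sum_{h\le h_*}(f_h'+f_h'').
\]
This series converges in \(C^\infty\), and its sum tends to zero as \(h_*\to0\). For small \(h_*\), the product of \(\theta\) and any subseries satisfies the hypotheses on \(\phi\) in Proposition~\ref{pr:split}.

Fix \(\theta\) and \(h\), and condition on the terms at all other frequencies. Apply Proposition~\ref{pr:minami}, and then~\eqref{eq:prob} to each of the \(O(h^{-n})\) clusters. With probability \(1-O(h)\), every eigenvalue of \(e^{2\theta f}g_0\) in \([h^{-2},4h^{-2}]\) has an irreducible eigenspace and lies at distance at least \(h^{a^3}\) from the others. By the Borel--Cantelli lemma and Fubini's theorem, for almost every pair \((f,\theta)\) this holds for all but finitely many \(h\).

\textbf{Step 3: the remaining eigenvalues.} For fixed \(f\), the eigenvalues and eigenfunctions of \(e^{2\theta f}g_0\) form countably many analytic branches on \(0\le\theta\le1\), by~\cite[Chapter~VII, Theorem~3.9]{Kat}. The eigenfunctions belonging to one eigenvalue branch span a representation of constant type. At \(\theta=0\) it lies in an eigenspace of \(g_0\), so it is irreducible. Distinct branches meet finitely often. Hence all eigenspaces are irreducible for all but countably many \(\theta\). The finitely many gaps not covered by Step~2 affect only the constant \(c\). This proves~(i).

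For~(ii), we may assume \(q\ge q_0\). Keep \(q\) fixed, and take \(A,N\) as above with all \(b_j=1\). Let \(a\) be a constant so large that Step~1 holds and \(\sum\sup\|f_h''\|_{C^{N+q}}\) converges. For small \(h_*\), Steps~2 and~3 apply unchanged and give the polynomial bound \(h^{a^3}\).\qed

\section{Persistent eigenspaces}\label{sec:pers}

In this section ``moderate'' and ``negligible'' refer to \(\epsilon\), and \(\approx\) denotes equality up to a negligible error. A sequence of points is called regular if its limit is a regular point of \(\mathcal C\).

Let \(L=\Delta_{g_1}\), where \(g_1\) is invariant and \(C^2\)-close to \(g_0\), has moderate \(C^{q_0}\) norm, and is moderate on compact subsets of \(\mathcal C\). Let \(W\) be a sum of eigenspaces of \(L\), identified with a fixed orthogonal representation. Assume that its eigenvalues differ negligibly from their mean \(\lambda>0\), and that \(\lambda\) is moderate and lies at non-negligible distance from \(0\) and from the rest of the spectrum.

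\begin{definition}
The space \(W\) is \textbf{persistent} if there is \(K\) such that, for every real invariant \(f\) with \(\|f\|\le\epsilon^K\), the corresponding eigenvalues of \(e^{2f}g_1\) differ negligibly from each other.
\end{definition}

We assume persistence throughout the section.

\subsection{From conformal factors to potentials}

\begin{claim}\label{cl:pot}
After increasing \(K\), the eigenvalues of \(L+V\) corresponding to \(W\) differ negligibly for every real invariant \(V\) with \(\|V\|=O(\epsilon^K)\).
\end{claim}

\begin{proof}
Let \(\mu\) be one of these eigenvalues. With \(\varphi=e^{(n-2)f/2}\) we have
\[
\varphi e^{2f}(\Delta_{e^{2f}g_1}-\lambda)\varphi^{-1}=L-\varphi^{-1}L\varphi-\lambda e^{2f}.
\]
The right-hand side equals \(L+V-\mu\) if
\[
\tfrac{n-2}2Lf-\tfrac{(n-2)^2}4|\nabla f|^2+\lambda(e^{2f}-1)=\mu-\lambda-V.
\]
For \(n=2\) this is solved explicitly. For \(n>2\) the linear part \(\frac{n-2}2L+2\lambda\) has a moderate inverse \(H^{s_0-1}\to H^{s_0}\), and we use the contraction principle. In both cases there is an invariant solution with \(\|f\|\le\epsilon^{K-C}\), where \(C\) is independent of \(K\). By the min-max principle, the \(i\)-th eigenvalues of \(\Delta_{e^{2f}g_1}-\lambda\) and of \(L+V-\mu\) differ by a factor in \([1/2,2]\). One of the eigenvalues in question is zero, so persistence makes all of them negligible.
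\end{proof}

Call \(V\) \textbf{admissible} if it is real, invariant, moderate, and \(\|V\|=O(\epsilon^K)\). Let \(W_V\) be the perturbed spectral subspace, \(P_V\) its projection and \(\lambda_V\) its mean eigenvalue. Put \(R_V:=(L+V-\lambda_V)^{-1}(1-P_V)\). The map \(\iota_V=P_VP_0(P_0P_VP_0)^{-1/2}\) is an equivariant isometry \(W\to W_V\). Define \(\mathbf u_V\colon M\to W\) by \(\langle\mathbf u_V(x),e\rangle=(\iota_Ve)(x)\). For \(K\) large, all these objects are holomorphic in complex invariant \(V\) with \(\|V\|\le\epsilon^{K-1}\). When \(V\) is moderate, so is \(\mathbf u_V\) on compact subsets of \(\mathcal C\).

We have \(\mathbf u_V(\sigma x)=\sigma\mathbf u_V(x)\) for \(\sigma\in G\), and \((L+V)\mathbf u_V=\Lambda_V\mathbf u_V\) for a matrix \(\Lambda_V\). For admissible \(V\), Claim~\ref{cl:pot} says that \(\Lambda_V\approx\lambda_V\mathbf 1\). Differentiating in a moderate invariant direction \(\dot V\), we get
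\begin{equation}\label{eq:var}
\int\dot V\,\mathbf u\otimes\mathbf u\approx\dot\lambda\mathbf 1,\qquad
\dot{\mathbf u}\approx-R_V(\dot V\mathbf u)+T\mathbf u,
\end{equation}
where \(T\) is a moderate matrix and \(\mathbf u=\mathbf u_V\).

For \(x\in\mathcal C\), let \(F_x(V)\subset W\otimes\mathbb K_\epsilon\) be the span of all the vectors \(\partial^\alpha\mathbf u_V(x)\). Let \(\pi_x\) be the orthogonal projection onto it. Note that \(F_{\sigma x}=\sigma F_x\).

\subsection{Oscillating perturbations}

\begin{lemma}\label{lem:osc}
Let \(U\) be a small ball of non-negligible radius about a regular point \(y\). Let \(\mathbf a_V,\mathbf b_V\in L^2(U,W\otimes\mathbb C)\) be holomorphic in \(V\), with moderate norm, on an \(H^s\)-ball of non-negligible radius about an admissible \(V_0\), for some \(s\ge s_0\). Assume that they are moderate functions whenever \(V\) is moderate, and that for real moderate \(V\) in this ball
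\[
(L+V-\lambda_V)\mathbf a_V\approx0,\qquad(L+V-\lambda_V)\mathbf b_V\approx0,\qquad\langle\mathbf a_V,\mathbf b_V\rangle\approx0.
\]
Then, at \(V=V_0\), all derivatives at \((y,y)\) of
\[
\beta(x,x'):=\langle\mathbf a(x),\mathbf b(x')\rangle+\langle\mathbf b(x),\mathbf a(x')\rangle
\]
are negligible.
\end{lemma}

\begin{proof}
Choose moderate functions \(\chi,\phi\in C_c^\infty(U)\) with \(\chi=1\) near \(\supp\phi\), a covector \(\xi\ne0\), and a moderate \(\tau\ge1\). Let \(\dot V\) be the invariant extension of \(\chi e^{i\tau\xi\cdot x}\). Then
\[
(L+V_0-\lambda_{V_0})\dot{\mathbf a}\approx-\chi e^{i\tau\xi\cdot x}\mathbf a+\dot\lambda\mathbf a.
\]
Define scalar differential operators \(D_j\), of order at most \(j\), by the formal identity
\[
\tau^2\bigl(e^{-i\tau\xi\cdot x}(L+V_0-\lambda_{V_0})e^{i\tau\xi\cdot x}\bigr)^{-1}=\sum_{j\ge0}\tau^{-j}D_j.
\]
The principal symbol of \(D_j\) is the part of degree \(j\) in \(\zeta\) of \(|\xi+\zeta|^{-2}\). Modulo \(|\zeta|^2\) it equals \((-2\langle\xi,\zeta\rangle)^j|\xi|^{-2j-2}\).

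Fix \(J\). The implied constants in the next two estimates are moderate and independent of \(\tau\). By the Cauchy estimate, \(\dot{\mathbf a}=O(\tau^s)\) in \(L^2\). So interior elliptic regularity gives, near \(\supp\phi\),
\[
\dot{\mathbf a}=-e^{i\tau\xi\cdot x}\sum_{j<J}\tau^{-2-j}D_j\mathbf a+O_{H^J}(\tau^s),
\]
and likewise for \(\mathbf b\). Multiply \(\langle\dot{\mathbf a},\mathbf b\rangle+\langle\dot{\mathbf b},\mathbf a\rangle\approx0\) by \(\phi e^{-i\tau\xi\cdot x}\) and integrate. Integrating by parts in the remainder, we obtain
\[
\sum_{j<J}\tau^{-2-j}\int\phi(x)\,(D_j\beta)(x,x)\,dx=O(\tau^{s-J}),
\]
where \(D_j\) acts in the first variable. Take \(J\) large, and let \(\tau\) be arbitrarily high powers of \(\epsilon^{-1}\). The integrals are then seen to be negligible, one after another. As \(\phi\) is arbitrary, \((D_j\beta)(x,x)\approx0\) near \(y\).

Suppose that the derivatives of \(\beta\) in \(x\) of order less than \(j\) are negligible on the diagonal. Since \(\beta\) solves the equation in \(x\), so are the derivatives of order \(j\) whose symbol is divisible by \(|\zeta|^2\). The powers \(\langle\xi,\zeta\rangle^j\) span all homogeneous polynomials of degree \(j\), so the induction continues. Differentiating along the diagonal gives the mixed derivatives.
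\end{proof}

\begin{corollary}\label{cor:iso}
Let \(B\) be a fixed symmetric, traceless, equivariant endomorphism of \(W\). Then \(\pi_xB\pi_x\approx0\) for every admissible \(V\) and regular \(x\).
\end{corollary}

\begin{proof}
The function \(\langle\mathbf u_V,B\mathbf u_V\rangle\) is invariant. By~\eqref{eq:var}, its integral against every moderate invariant function is negligible, so it is negligible on compact subsets of \(\mathcal C\). Apply Lemma~\ref{lem:osc} to \(\mathbf u_V\) and \(B\mathbf u_V\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:qual}]
For each \(\Lambda\), irreducibility of the eigenspaces with eigenvalue at most \(\Lambda\) is an open condition. To prove density, take a small open set of functions \(f\), and \(j\) such that the \(j\)-th eigenvalue exceeds \(\Lambda\) throughout it. Choose \(f\) maximizing the number of distinct values among the first \(j\) eigenvalues. No eigenvalue \(0<\lambda\le\Lambda\) of this metric splits under small invariant conformal perturbations.

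Its eigenspace \(W\), viewed as a constant sequence, is therefore persistent, after \(s_0\) is increased if necessary. A negligible constant is zero. By strong unique continuation~\cite{Aro}, \(\pi_x=\mathbf 1\) for \(V=0\). Corollary~\ref{cor:iso} shows that every \(B\) as above vanishes, so \(W\) is irreducible.
\end{proof}

\subsection{Potentials of maximal rank}

Put \(\rho(x):=\max_V\dim F_x(V)\), the maximum being over admissible \(V\). We say that \(V\) is \textbf{maximal} on a set if it attains \(\rho(x)\) at every point \(x\) of the set. Below, a \textbf{regular ball} is a closed ball about a regular point whose radius is non-negligible and tends to zero.

\begin{lemma}\label{lem:max}
There is an admissible potential that is maximal
\begin{enumerate}[label=(\roman*)]
\item on any given finite set of regular points;
\item on any given finite union of regular balls, provided that \(\rho\) is constant on each of them.
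\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let \(V_i\) be maximal at the \(i\)-th point, and choose a jet minor witnessing this. At \(V=\sum t_iV_i\), each chosen minor is holomorphic and moderate for \(|t_i|\le\epsilon^{-1/2}\). Such a function is non-negligible somewhere on the unit cube if and only if one of its Taylor coefficients is non-negligible. Formal power series over \(\mathbb K_\epsilon\) have no zero divisors. So the product of the minors is non-negligible somewhere on the cube.

(ii) Let \(\Phi_j(x,V)\) be the sum of the squares of the \(\rho(x)\)-minors of the \(j\)-jet of \(\mathbf u_V\) at \(x\). For every \(x\) there are \(j\) and \(V\in\mathcal F(\epsilon^{-j})\) with \(\|V\|\le j\epsilon^K\) and \(\Phi_j(x,V)\ge\epsilon^j\). Indeed, it suffices to truncate a potential that is maximal at \(x\). By uniformity, one \(j\) serves all \(x\) in the balls. Lemma~\ref{lem:sub} now gives a random admissible \(V\in\mathcal F(\epsilon^{-j})\) and an integer \(C\) such that
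\[
\mathbb P(\Phi_j(x,V)\le t)\le\epsilon^{-C}t^{1/C}\qquad\text{for all }x.
\]
Put \(J=C(n+1)\) and let \(\delta\) be a high power of \(\epsilon\). By the union bound, some \(V\) satisfies \(\Phi_j\ge\delta^J\) on a \(\delta\)-net of each ball.

If \(\dim F_x(V)<\rho(x)\) at a point \(x\), then all derivatives of \(\Phi_j(\cdot,V)\) at \(x\) are negligible. Taylor's formula gives \(\Phi_j\le\epsilon^{-C'}\delta^{J+1}\) at a point of the net, with \(C'\) independent of \(\delta\). This is a contradiction when \(\delta<\epsilon^{C'}\).
\end{proof}

\begin{lemma}\label{lem:int}
Suppose that \(\dim F_x(V)\) is constant on a regular ball. Then \(F_x(V)\) is constant there. Moreover, let \(\phi\) be a moderate function whose jets at each point of the ball are, over \(\mathbb K_\epsilon\), jets of elements of \(W_V\). Then \(\phi\approx\iota_Ve\) on the ball for some moderate \(e\).
\end{lemma}

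\begin{proof}
By uniformity, there is \(j\) such that the \(j\)-jet of \(\mathbf u\) spans \(F_x\) everywhere, with a non-negligible lower bound on the relevant singular values. Hence \(\pi_x\) can be represented by a moderate smooth function of \(x\). Differentiating \((1-\pi_x)\partial^\alpha\mathbf u\approx0\) gives \((d\pi)\pi\approx0\), and so \(d\pi\approx0\).

Next, there is a moderate function \(e(x)\in F_x\) such that \(\phi\) and \(\iota_Ve(x)\) have the same \(j\)-jet at \(x\), and it is unique over \(\mathbb K_\epsilon\). By uniqueness and the hypothesis, their \((j+1)\)-jets agree too. Differentiating the first relation now gives \(de\approx0\).
\end{proof}

\subsection{An intertwining relation}

For an equivariant operator \(R\) with symmetric kernel \(R(y,x)\), define
\begin{equation}\label{eq:bold}
\mathbf R(y,x):=\sum_{\sigma\in G}R(y,\sigma x)\,\sigma\in\operatorname{End}W.
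\end{equation}
Then \(\mathbf R(y,x)^T=\mathbf R(x,y)\). By a \textbf{functional} at a point we mean a moderate linear combination of derivatives at that point. By a functional on a ball we mean integration against a moderate function supported in it. We write \(\ell'\ell\mathbf R\) for the result of applying \(\ell\) in \(x\) and \(\ell'\) in \(y\).

\begin{proposition}\label{pr:rel}
Let \(X,Y\) be two regular points, or two regular balls on each of which \(\rho\) is constant. Assume that \(\dist(GX,Y)\) is non-negligible and that \(V\) is maximal on \(X\cup Y\). If functionals \(\ell\) on \(X\) and \(\ell'\) on \(Y\) annihilate \(W_V\) over \(\mathbb K_\epsilon\), then
\[
\pi_Y(\ell'\ell\mathbf R_V)\approx(\ell'\ell\mathbf R_V)\pi_X.
\]
\end{proposition}

\begin{proof}
First let \(X=\{x\}\) and \(Y=\{y\}\), and denote the given potential by \(V_0\). Let \(e\perp F_x(V_0)\). Let \(J_V\) send \(e'\in W\) to the jet of \(\iota_Ve'\) at \(x\) of a sufficiently high fixed order. By maximality, \(J_V\) has constant rank over \(\mathbb K_\epsilon\) for all real moderate \(V\) in a Sobolev ball of non-negligible radius about \(V_0\). By Cramer's rule, \(e\) and \(\ell\) extend to holomorphic families with \(J_Ve_V\approx0\) and \(\ell_VJ_V\approx0\) for these \(V\). Differentiating gives \(\ell_V\dot Je_V\approx0\).

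Let \(U\) be a small ball about \(y\) away from \(Gx\), and put \(\mathbf b_V:=\ell_V\mathbf R_V(\cdot,x)e_V\). Since \(\ell_V\) annihilates \(W_V\), we have \((L+V-\lambda_V)\mathbf b_V\approx0\) on \(U\). For \(\dot V\) supported in \(GU\), formula~\eqref{eq:var} gives
\[
0\approx\ell_V\dot Je_V\approx-\int_U\dot V\langle\mathbf u_V,\mathbf b_V\rangle.
\]
So \(\langle\mathbf u_V,\mathbf b_V\rangle\approx0\) near \(y\), and Lemma~\ref{lem:osc} applies. Apply \(\partial^\alpha\) to \(\beta\) in the first variable and \(\ell'\) in the second. As \(\ell'\mathbf u\approx0\), we get \(\langle\partial^\alpha\mathbf u(y),\ell'\mathbf b\rangle\approx0\). Thus \(\ell'\ell\mathbf R_{V_0}\) maps \(F_x^\perp\) into \(F_y^\perp\). Exchanging \(x\) and \(y\) and transposing shows that it maps \(F_x\) into \(F_y\).

For balls, \(\pi_X\) and \(\pi_Y\) are well defined by Lemma~\ref{lem:int}. Fix a functional \(\ell'\) at a point of \(Y\) that annihilates \(W_V\). By the first part, each entry of \(\ell'(\pi_Y\mathbf R_V-\mathbf R_V\pi_X)\), as a function on \(X\), satisfies the hypothesis of Lemma~\ref{lem:int}. Hence it is annihilated by \(\ell\). Now repeat this argument in the variable \(y\).
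\end{proof}

\section{Propagation with polynomial loss}\label{sec:prop}

In this section we prove Proposition~\ref{pr:split}.

\subsection{Reduction to a persistent space}

Suppose that the proposition fails for \(N=\nu^2\), for every \(\nu\ge2\). We obtain \(h\to0\), metrics \(g\) with each derivative bounded on \(\mathcal C\), and \((h,A)\)-clusters with \(\mathcal D(f)<h^{\nu^2}\) whenever \(\|f\|\le h^{A+4}\). Put \(\epsilon:=h^\nu\). Then \(\epsilon\) is \(h\)-negligible, and \(\mathcal D(f)\) is \(\epsilon\)-negligible for \(\|f\|=O(\epsilon)\).

Group the eigenvalues of the perturbed cluster into classes according to their values in \(\mathbb K_\epsilon\). Among \(\epsilon\)-moderate invariant \(f\) with \(\|f\|=O(\epsilon)\), choose \(f_1\) with the largest number of classes, and put \(g_1:=e^{2f_1}g\). Since \(\mathcal D(f_1)\) is negligible, the eigenfunctions of some class span a \emph{reducible} representation \(W\), and \(\dim W\le m\). If \(K\) is large, further perturbations with \(\|f\|\le\epsilon^K\) cannot merge classes. By maximality, the moderate ones cannot split them either. The same follows for arbitrary \(f\) by truncating to \(\mathcal F(\epsilon^{-j})\), with \(j\) arbitrarily large. So \(W\) is persistent, and Section~\ref{sec:pers} applies.

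Let \(E\) be the spectral subspace of the whole cluster of \(\Delta_g\), and \(P\) its projection. Let \(E_V\supset W_V\) be the corresponding subspace for \(L+V\). Put \(k:=\sqrt\lambda\) and
\begin{equation}\label{eq:R}
R:=(\Delta_g-\lambda)^{-1}(1-P)=\frac1{2\pi i}\oint\frac{(\Delta_g-z)^{-1}}{z-\lambda}\,dz.
\end{equation}
The contour surrounds the cluster at distance \(h^A/2\) from its convex hull. In particular \(\|R\|_{L^2\to L^2}=O(h^{-A})\).

\begin{claim}\label{cl:rank}
Let \(X,Y,V\) be as in Proposition~\ref{pr:rel}, and assume that \(\dist(GX,Y)\) is not \(h\)-negligible. Take \(p\) complex \(h\)-moderate functionals \(\ell_b\) on \(X\) and \(p\) such functionals \(\ell_a'\) on \(Y\), of order less than \(p\) in the case of points. Let \(\mathcal M:=(\ell_a'\ell_b\mathbf R)\), an endomorphism of \(\mathbb C^p\otimes W\). Then \(\pi_Y\mathcal M-\mathcal M\pi_X\) has rank at most \(2m^2\) modulo \(h\)-negligible matrices.
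\end{claim}

\begin{proof}
In each family, the linear combinations annihilating \(E_V\) have codimension at most \(m\). On these combinations we may replace \(R_V\) by the reduced resolvent relative to \(E_V\). The latter differs from \(R\) by an operator of \(h\)-negligible norm. Both kernels have \(h\)-moderate \(C^{2p}\) norm near \(Y\times GX\), by elliptic regularity and the choice of \(s_0\). By interpolation, their difference is \(h\)-negligible in \(C^{2p-2}\) there. Proposition~\ref{pr:rel} therefore shows that the bilinear form \(\pi_Y\mathcal M-\mathcal M\pi_X\) is \(h\)-negligible on a product of two subspaces of codimension at most \(m\dim W\le m^2\).
\end{proof}

From now on ``moderate'', ``negligible'' and \(\approx\) refer to \(h\), unless stated otherwise. Lengths and geodesics are those of \(g\). Asymptotic expansions are truncated at an order tending to infinity slowly enough for the remainders to be negligible. We put
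\[
r:=h^{2/5},\qquad\text{so that}\quad kr^3\to0\quad\text{and}\quad r\gg h^{9/20}\gg h^{1/2}.
\]

\subsection{Short distances}\label{sec:short}

\begin{proposition}\label{pr:short}
The function \(\rho\) is constant on every regular ball of radius \(r\).
\end{proposition}

\begin{proof}
Write two points of the ball as \(\gamma(ry_1)\) and \(\gamma(ry_2)\), where \(\gamma\) is a unit speed geodesic and \(y_1,y_2\in[-1,1]\). Let \(U\subset\mathcal C\) be a fixed small convex ball about their limit, disjoint from its translates. We continue the function
\[
\mathcal R(s,t):=e^{ikr(s-t)}\,\mathbf R(\gamma(rs),\gamma(rt))
\]
to complex arguments.

\textbf{Step 1: the parametrix.} Let \(z=\kappa^2\) lie on or inside the contour in~\eqref{eq:R}, with \(\kappa\) close to \(k\). On \(U\times U\) take the Hadamard parametrix~\cite[Section~17.4]{Hor}
\begin{gather*}
H_z(x,x')=\sum_j\alpha_j(x,x')\,\Gamma_j(d(x,x')),\\
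\Gamma_j=\partial_z^j\Gamma_0,\qquad\Gamma_0(d)=\frac i4\Bigl(\frac\kappa{2\pi d}\Bigr)^{n/2-1}H^{(1)}_{n/2-1}(\kappa d).
\end{gather*}
It is holomorphic in \(z\), and \((\Delta_g-z)H_z\) is the identity up to a negligible kernel. The coefficients \(\alpha_j\) are smooth and independent of \(z\). They satisfy \(\alpha_0(x,x)=1\) and are symmetric~\cite{Mor}. The expansion of the Hankel functions~\cite[Section~7.2]{Wat} gives
\begin{equation}\label{eq:hankel}
\Gamma_0(d)=ic_n\kappa^{(n-3)/2}(id)^{-(n-1)/2}e^{i\kappa d}(1+o(1)),\qquad c_n>0,
\end{equation}
as \(|\kappa d|\to\infty\) in closed subsectors of \(|\arg d|<\pi\). The term \(\Gamma_j\) is smaller by a factor \(O(|d/\kappa|^j)\). For real \(d\) bounded below, \(H_z=e^{i\kappa d}A_z\), where all derivatives of \(A_z\) are \(O(h^{-n})\).

Form the kernel~\eqref{eq:bold} of \((\Delta_g-z)^{-1}\) and subtract \(H_z\mathbf 1\). The difference \(S_z\) is moderate as an operator on \(L^2(U)\). It solves the homogeneous equation in each variable up to a negligible error, so its kernel is moderate on compact subsets of \(U\times U\).

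\textbf{Step 2: holomorphic extension.} Let \(\chi\in C_c^\infty(U)\) equal one near the centre. Near the centre, Green's formula gives
\[
S_z(x,y)\approx\iint H_z(x,x')H_z(y,y')\,[\Delta_g,\chi]_{x'}[\Delta_g,\chi]_{y'}S_z(x',y')\,dx'\,dy'.
\]
Put \(x=\gamma(w)\) with \(|w|\le10r\). Replace \(A_z(\gamma(w),x')\) and \(d(\gamma(w),x')\) by their Taylor polynomials in \(w\), at a negligible cost. The polynomial \(d_*(w)\) replacing the distance has real coefficients. For real \(w\) we have \(|d_*'(w)|\le1+O(r^2)\), and for complex \(w\) its third derivative is bounded. Therefore
\[
|\Im d_*(w)|\le|\Im w|+O(r^3)\qquad\text{for complex }|w|\le10r.
\]
Do the same in \(y\). Since \(kr^3\to0\), the function \(S_z(\gamma(rs),\gamma(rt))\) agrees, up to a negligible error, with a holomorphic function bounded by \(h^{-C}e^{kr(|\Im s|+|\Im t|)}\). After multiplication by \(e^{ikr(s-t)}\), this function and its derivatives are moderate for \(\Im s\ge0\ge\Im t\).

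Integrate over the contour in~\eqref{eq:R}, and replace the \(\alpha_j\) by their Taylor polynomials too. We get a moderate holomorphic function \(\mathcal S\) on this region such that \(\mathcal R\approx\mathcal R^\pm\) for real \(s,t\) with \(\pm(s-t)\ge1/2\), where
\[
\mathcal R^\pm(s,t):=\mathcal S(s,t)+e^{ikr(s-t)}\sum_j\alpha_j(\gamma(rs),\gamma(rt))\,\Gamma_j(\pm r(s-t))\mathbf 1
\]
and \(\kappa=k\). By~\eqref{eq:hankel}, for \(\Im(s-t)\ge1/2\),
\begin{equation}\label{eq:jump}
\mathcal R^--\mathcal R^+=ic_h\bigl(\phi(s-t)+o(1)\bigr)\mathbf 1,\qquad\phi(w):=(w/i)^{-(n-1)/2}.
\end{equation}
Here \(c_h=c_nk^{(n-3)/2}r^{-(n-1)/2}\) is positive and non-negligible.

Consider the intervals \(I_0=[-5,-4]\), \(I_-=[-3,-2]\) and \(I_+=[2,3]\). Choose triangles with bases \(I_\pm\) containing \(i\) in their interiors, and one with base \(I_0\) containing \(-i\) in its interior. We use the following consequence of the two-constants theorem, applied to one variable at a time.
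\begin{itemize}
\item[(\(*\))] A moderate holomorphic function on a product of these triangles that is negligible on the product of the bases is negligible on fixed compact subsets of the interior.
\end{itemize}

\textbf{Step 3: two invertible matrices.} Put \(\mathcal M^\pm:=(\partial_s^a\partial_t^b\mathcal R^\pm)_{0\le a,b<p}\). Since \(n\ge2\),
\[
\phi(s-t)=c\int_0^\infty e^{i\xi(s-t)}\xi^{(n-3)/2}\,d\xi,\qquad c>0.
\]
So the matrix \((\partial_s^a\partial_t^b\phi(s-t))\) at \((i,-i)\) is a positive definite Gram matrix. By homogeneity its determinant is a nonzero multiple of a power of \(s-t\). Hence~\eqref{eq:jump} shows that \((\mathcal M^--\mathcal M^+)(i,y)\) has non-negligible determinant for \(y\in[-1,1]\).

For real arguments \(\mathcal R(s,t)=\mathcal R(t,s)^*\). Applying~(\(*\)) to \(\mathcal R^+(s,t)-\mathcal R^-(\bar t,\bar s)^*\) on \(I_+\times I_0\), we find \(\mathcal M^+(i,-i)^*\approx\mathcal M^-(i,-i)\). By~\eqref{eq:jump}, the imaginary part of \(\mathcal M^+(i,-i)\) is therefore definite, with eigenvalues of size \(c_h\). So \(\det\mathcal M^+(i,-i)\) is non-negligible as well.

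\textbf{Step 4: comparison of ranks.} For \(j=1,2\), consider
\[
\mathcal N_j(s_+,s_-,t):=\begin{pmatrix}\mathcal M^+(s_+,t)&\mathcal M^+(s_+,y_j)\\\mathcal M^+(s_-,t)&\mathcal M^-(s_-,y_j)\end{pmatrix}.
\]
At \((i,i,-i)\) its determinant is \(\det\mathcal M^+(i,-i)\det(\mathcal M^--\mathcal M^+)(i,y_j)\), which is non-negligible. Apply~(\(*\)) to \(\det\mathcal N_1\det\mathcal N_2\). We obtain real \(s_\pm\in I_\pm\) and \(t\in I_0\) at which both matrices have moderate inverses.

By Lemma~\ref{lem:max}(i), choose \(V\) maximal at the five points of \(\gamma\) with parameters \(t,s_\pm,y_1,y_2\). We denote these points by their parameters. Each block of \(\mathcal N_j\) is a matrix as in Claim~\ref{cl:rank}. Thus \(\mathcal N_j\) intertwines \(\mathbf 1_p\otimes(\pi_t\oplus\pi_{y_j})\) with \(\mathbf 1_p\otimes(\pi_{s_+}\oplus\pi_{s_-})\), up to an error of rank at most \(8m^2\). Since \(\mathcal N_j\) is invertible,
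\[
p\,|\rho(t)+\rho(y_j)-\rho(s_+)-\rho(s_-)|\le8m^2<p.
\]
Hence \(\rho(y_1)=\rho(s_+)+\rho(s_-)-\rho(t)=\rho(y_2)\).
\end{proof}

\subsection{Long distances}

We recall the Gaussian beam construction~\cite{Ral82}. Along a short unit speed geodesic \(\gamma\) in \(\mathcal C\) there is a function \(\psi=ae^{ik\phi}\), supported within distance \(h^{9/20}\) of \(\gamma\), with \((\Delta_g-\lambda)\psi\approx0\) away from the ends. On \(\gamma\) we have \(\nabla\phi=\dot\gamma\) and \(|a|\asymp1\), and nearby \(\Im\phi\asymp\dist(\cdot,\gamma)^2\). In normal coordinates at one point of \(\gamma\), where \(\dot\gamma=\xi\), we may prescribe
\begin{equation}\label{eq:beam}
a(0)=1,\qquad\phi(w)=\xi\cdot w+\tfrac i2\bigl(|w|^2-(\xi\cdot w)^2\bigr)+O(|w|^3).
\end{equation}
The estimates are uniform in \(\gamma\).

\begin{proposition}\label{pr:long}
Let \(x,y\) be regular points with distinct limits, joined by a geodesic segment in a small convex ball in \(\mathcal C\). Assume that the limit segment meets the orbit of its initial point only at that point. If \(V\) is maximal on the balls of radius \(r\) about \(x\) and \(y\), then \(\pi_x\approx\pi_y\).
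\end{proposition}

\begin{proof}
By Proposition~\ref{pr:short} and Lemma~\ref{lem:int}, the projection is constant on each of the two balls. Extend the segment slightly to a geodesic \(\gamma\) with \(\gamma(0)=x\). Choose \(p\) geodesics within distance \(r/10\) of \(\gamma\) and at mutual distances comparable to \(r\). Their beams \(\psi_1,\ldots,\psi_p\) have disjoint supports.

Let \(\vartheta_0,\vartheta_1,\vartheta_2\) be moderate non-decreasing functions of the Fermi coordinate along \(\gamma\). Each rises from \(0\) to \(1\) on an interval of length \(r/10\), centred at \(\gamma(-r/2)\), \(x\) and \(y\) respectively. Put \(f_{jb}:=[\Delta_g,\vartheta_j]\psi_b\). Then
\begin{equation}\label{eq:trunc}
R(f_{ib}-f_{jb})\approx(1-P)\bigl((\vartheta_i-\vartheta_j)\psi_b\bigr).
\end{equation}
Define endomorphisms of \(\mathbb C^p\otimes W\) by
\[
(\mathcal M_j)_{ab}:=\iint\overline{f_{0a}(x')}\,\mathbf R(x',x'')f_{jb}(x'')\,dx'\,dx''.
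\]
The matrix \(\mathcal M_0\) is moderate and Hermitian.

Insert~\eqref{eq:trunc} in this formula. The terms containing \(P\) vanish on combinations of the \(f_{0a}\) orthogonal to \(E\), so they have rank at most \(m^2\). In the remaining terms, no \(\sigma\ne1\) in~\eqref{eq:bold} contributes, by the assumption on the orbit. Hence \(\mathcal M_1\) and \(\mathcal M_2\) each agree, modulo negligible matrices and a matrix of rank at most \(m^2\), with
\[
\mathcal M:=\mathcal M_0-\operatorname{diag}\Bigl(\int\overline{f_{0a}}\,\vartheta_0\psi_a\Bigr)\otimes\mathbf 1.
\]
The diagonal entries record the flux of the beams:
\[
\Im\int\overline{f_{0a}}\,\vartheta_0\psi_a=\int\nabla(\vartheta_0^2)\cdot\Im(\overline{\psi_a}\nabla\psi_a)\asymp kh^{(n-1)/2}.
\]
So \(\mathcal M\) has definite, non-negligible imaginary part, and its inverse is moderate.

The functions \(f_{0a}\) and \(f_{1b}\) are supported in two separated balls inside the ball about \(x\), while the \(f_{2b}\) are supported in the ball about \(y\). By Claim~\ref{cl:rank}, both \(\pi_x\mathcal M_1-\mathcal M_1\pi_x\) and \(\pi_x\mathcal M_2-\mathcal M_2\pi_y\) have rank at most \(2m^2\). Replacing \(\mathcal M_j\) by \(\mathcal M\) adds at most \(2m^2\) to each rank. Subtracting, we see that \(\mathcal M(\mathbf 1_p\otimes(\pi_x-\pi_y))\) has rank at most \(8m^2<p\). Therefore \(\pi_x-\pi_y\) has rank zero over \(\mathbb K_h\).
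\end{proof}

\begin{corollary}\label{cor:zero}
We have \(\rho(x)=0\) at every regular point \(x\).
\end{corollary}

\begin{proof}
Any two regular points in a small convex ball in \(\mathcal C\) can be joined to a common third point by segments satisfying Proposition~\ref{pr:long}. Indeed, the third point need only be regular and avoid finitely many geodesic rays, and \(n\ge2\). Since \(\mathcal C\) is connected, finitely many such segments join \(x\) to all the points \(\sigma x\). By Proposition~\ref{pr:short} and Lemma~\ref{lem:max}(ii), some \(V\) is maximal on all the balls of radius \(r\) about their endpoints. Then
\[
\pi_x\approx\pi_{\sigma x}\approx\sigma\pi_x\sigma^{-1}\qquad\text{for all }\sigma\in G.
\]
So the range of \(\lim\pi_x\) is a subrepresentation of \(W\) of dimension \(\rho(x)\).

Suppose that it contains an irreducible subrepresentation \(W_1\). Then \(W_1\ne W\), because \(W\) is reducible. The traceless part \(B\) of the projection onto \(W_1\) is thus positive definite on \(W_1\). This contradicts Corollary~\ref{cor:iso}.
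\end{proof}

\subsection{End of the proof of Proposition~\ref{pr:split}}

It remains to exclude concentration near non-regular points. Let \(\mathcal C^\circ\) be the set of regular points of \(\mathcal C\). By Corollary~\ref{cor:zero}, \(\mathbf u_V\) is \(\epsilon\)-negligible on compact subsets of \(\mathcal C^\circ\), for every admissible \(V\). Hence so is its derivative in \(V\). Fix a unit eigenfunction \(u\in W\). By~\eqref{eq:var}, for every moderate invariant \(\dot V\),
\begin{equation}\label{eq:silent}
v:=R_0(\dot Vu)\quad\text{is \(\epsilon\)-negligible on compact subsets of }\mathcal C^\circ.
\end{equation}

\textbf{Step 1: a source.} Lemma~\ref{lem:control} applies to \(u\) and \(g\), since \(g_1\) is \(O(\epsilon)\)-close to \(g\). So \(\int\chi_1u^2\ge c\). Also \(\|u\|_{H^1}=O(h^{-1})\). By the trace inequality, the integral of \(u^2\) over a slab of width \(\delta h\) in a coordinate chart is \(O(\delta)\). Hence, for a small fixed \(\delta\), we can successively choose \(x_0,\ldots,x_m\in\supp\chi_1\) such that \(|u(x_a)|\ge c'>0\) and such that \(x_a\) is at distance at least \(\delta h\) from the non-regular points and from the orbits already chosen. All the points \(\sigma x_a\) then have mutual distances at least \(c''h\).

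Take invariant bump functions at these \(m+1\) orbits, of radius a high fixed power of \(h\). Since \(\dim E_0\le m\), some nonzero combination \(\dot V\) of them satisfies \(\dot Vu\perp E_0\). Then \(v\) has \(h\)-moderate \(L^2\) norm, and \((L-\lambda)v=\dot Vu\).

Denote the centres of the bumps by \(z_j\) and the integrals of \(\dot Vu\) over them by \(c_j\). Normalize and number them so that \(|c_j|\le c_0=1\). The gradient of \(u\) is polynomially bounded and \(|u(x_a)|\ge c'\). Therefore, for the beams \(\psi\) below, \(\int\dot Vu\psi=\sum c_j\psi(z_j)+o(1)\).

\textbf{Step 2: testing with beams.} Use normal coordinates at \(z_0\), and let \(\psi_\xi\) be the beam~\eqref{eq:beam} with direction \(\xi\). Regular points are open and dense. So there is a nonempty open set \(\Omega\subset S^{n-1}\) of directions for which the geodesic lies in a compact subset of \(\mathcal C^\circ\) near the times \(\pm t_0\), where \(t_0>0\) is small and fixed. Cut off \(\psi_\xi\) near these times. Then \((L-\lambda)\psi_\xi\) is the sum of a moderate function supported in that compact set and a function with negligible \(L^2\) norm. Pairing with \(v\) and using~\eqref{eq:silent}, we obtain
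\[
\sum_jc_j\psi_\xi(z_j)\to0\qquad\text{uniformly for }\xi\in\Omega.
\]

Consider the weak limit of each term as a function of \(\xi\). Set \(w=z_j-z_0\), whenever \(z_j\) lies in the coordinate chart. There are three cases.
\begin{enumerate}[label=(\arabic*)]
\item If \(kw\to b_j\in\mathbb R^n\), then \(\psi_\xi(z_j)\to e^{i\xi\cdot b_j}\).
\item If \(k|w|\to\infty\) and \(|w|=O(h^{1/2})\), then \(\psi_\xi(z_j)\) equals \(e^{ik\xi\cdot w}\) times a uniformly convergent function of \(\xi\). Its weak limit is zero, because the Fourier transform of a continuous density on \(S^{n-1}\) decays at infinity.
\item Otherwise, \(\psi_\xi(z_j)\) is bounded and tends to zero locally uniformly away from at most two directions.
\end{enumerate}
Thus \(\sum(\lim c_j)e^{i\xi\cdot b_j}=0\) on \(\Omega\), where the sum is over the first case. The \(b_j\) are distinct, and \(c_0=1\).

However, these exponentials are linearly independent. Restrict them to a generic great circle meeting \(\Omega\), and continue the angle to \(\theta+iT\), with \(\theta\) generic. As \(T\to\infty\) they have distinct growth rates. This contradiction proves Proposition~\ref{pr:split}, and completes the proof of Theorem~\ref{th:conf}.\qed

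\appendix
\section{Optimality of the rate}\label{sec:opt}

The ``if'' part of Theorem~\ref{th:main} follows from Theorem~\ref{th:conf}(i). For the converse we use the classical construction of quasimodes along a stable closed geodesic, see Ralston~\cite{Ral76,Ral77}, in the following form.

For every \(N\) there is \(K\) with this property. Let a simple closed geodesic of length \(\ell\) have linearized Poincar\'e map with eigenvalues \(e^{\pm i\theta_1},\ldots,e^{\pm i\theta_{n-1}}\), and assume that \(\sum a_i\theta_i\notin2\pi\mathbb Z\) for all integer vectors \(a\) with \(0<\sum|a_i|\le K\). Then there are real numbers \(\lambda_j\sim(2\pi j/\ell)^2\) and complex functions \(\psi_j\), supported in a prescribed neighbourhood of the geodesic, such that
\[
\|\psi_j\|_{L^2}=1,\qquad\int\psi_j^2\to0,\qquad\|(\Delta_g-\lambda_j)\psi_j\|_{L^2}=O(\lambda_j^{-N}).
\]
The middle property holds because \(\psi_j\) is a beam travelling in one direction.

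\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{th:main}]
Choose a small ball of regular points that is disjoint from its translates, and a round circle in it. There is an invariant metric that near this circle has the form
\[
\Bigl(1-\sum a_i^2y_i^2\Bigr)dt^2+|dy|^2,\qquad t\in\mathbb R/2\pi\mathbb Z,
\]
where \(1,a_1,\ldots,a_{n-1}\) are rationally independent. The circle is a closed geodesic with \(\theta_i=2\pi a_i\). Fix \(N\). The geodesic and the finitely many non-resonance conditions persist on a nonempty open set \(\mathcal V_N\) of invariant metrics.

Suppose that some \(g\in\mathcal V_N\) is \(\omega\)-separated. Sum the real part of \(\psi_j\) over \(G\), and do the same with its imaginary part. After normalization we get two asymptotically orthonormal \emph{invariant} quasimodes. By the spectral theorem, the Laplacian on invariant functions has at least two eigenvalues, counted with multiplicity, within \(O(\lambda_j^{-N})\) of \(\lambda_j\). They are distinct, since the eigenspaces are irreducible. As \(\omega\) is non-increasing, \(\omega(\lambda_j+1)=O(\lambda_j^{-N})\). Finally \(\lambda_{j+1}/\lambda_j\to1\), so \(\omega(\lambda)=O(\lambda^{-N})\).

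If the \(\omega\)-separated metrics are dense, they meet every \(\mathcal V_N\). Hence \(\omega\) is rapidly decreasing.
\end{proof}

\end{document}
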